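# On strong mixing and maximal correlation for non-Gaussian linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n=\sum_i a_i\varepsilon_{n-i}$, where the $\varepsilon_i$ are i.i.d. and non-Gaussian and the $a_i$ are only assumed square summable. Under regularity conditions on the law of $\varepsilon_0$, we prove that strong mixing and $\rho$-mixing are equivalent. Both hold exactly when the spectral density satisfies the Helson–Sarason condition and the all-pass factor of the filter has vanishing mean oscillation. The second requirement has no counterpart in the Gaussian theory. The filters with mixing rate $O(n^{-\gamma})$ are also characterized, for non-integer $\gamma$. For one-sided filters, the innovations need only have finite Fisher information and satisfy a Poincaré inequality. Conversely, the criterion fails if the Fisher information is infinite or there is no exponential moment. The main tool is a dimension-free bound for the maximal correlation between two linear images of a product measure.

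## 1. Introduction

We study the linear process
$$X_n=\sum_{i\in\mathbb Z}a_i\varepsilon_{n-i},\tag{1}$$
where the $\varepsilon_i$ are i.i.d. with mean 0 and variance 1, and the $a_i$ are real with $0<\sum a_i^2<\infty$. The filter $\{a_i\}$ is *one-sided* if $a_i=0$ for $i<0$. Many statistics of $\{X_n\}$ are centered partial sums $Q_N$ of a sequence $K(X_n,\dots,X_{n+d})$. If $\{X_n\}$ is strongly mixing, this sequence inherits the mixing rate for every Borel function $K$. The limit theory of mixing sequences, including the Berry–Esseen bounds of Tikhomirov [23], is then available. Cheng and Ho [7], building on Ho and Hsing [11], obtained Berry–Esseen bounds for $Q_N$ by martingale expansions, at the price of conditions on $K$. They avoided mixing because it is hard to check for (1) and can fail even when the $a_i$ decay quickly. The aim of this paper is to determine when it holds.

For Gaussian innovations the answer is classical. Kolmogorov and Rozanov [15] showed that the strong mixing and maximal correlation coefficients are both comparable to the linear correlation between past and future. Helson and Sarason [10] (see also Sarason [21]) found the spectral densities for which this correlation tends to zero, and Ibragimov (see [13], Chapter V) found those for which it decays at a given polynomial rate. Bradley [5] and Peller [18] survey this theory.

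For non-Gaussian innovations there are counterexamples, such as that of Andrews [1], and sufficient conditions, due to Chanda [6], Gorodetskii [8], Withers [24] and Pham and Tran [19]. These results allow rougher and heavier-tailed innovations than ours, but on the scale $|a_i|=O(i^{-\beta})$ they require at least $\beta>3/2$. Their proofs estimate a total variation distance, so they cannot reach the many processes which are strongly mixing without being absolutely regular. We know of no earlier necessary and sufficient condition for strong mixing of (1) outside the Gaussian case.

Our main contribution is such a condition (Theorem 1), together with non-Gaussian versions of the theorems of Ibragimov and of Kolmogorov and Rozanov (Theorem 2). Two phenomena appear that the Gaussian theory does not show. First, the spectral density does not decide the question, because the phase of the filter matters. Second, the answer depends on the tails of the innovations as well as on their smoothness (Theorem 3). For one-sided filters and innovation laws with regular tails, we identify exactly the laws for which the criterion is valid (Corollary 1).

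The sufficiency results rest on a dimension-free inequality for maximal correlations (Theorem 4). Its first part combines the Poincaré and Cramér–Rao inequalities; a bound of this kind for additive Gaussian noise appears in Klartag and Ordentlich [14]. Its second part uses the inverse of the Langevin generator, as Helffer and Sjöstrand [9] do, and a version of the energy identity for the Skorohod integral (Nualart [17]). Peyre [20] obtained other dimension-free bounds for maximal correlations by tensorization. That non-Gaussian data reveal the phase of a filter is well known in deconvolution (Rosenblatt [22]).

Section 2 contains the statements and some examples. The theorems are proved in Section 3, with the help of three lemmas that are postponed to Section 4.

## 2. Main results

We first outline the argument. The past and the future of $\{X_n\}$ are generated by two subspaces of linear forms in the $\varepsilon_i$. Orthogonal linear forms in non-Gaussian variables need not be independent, so the angle between these subspaces is not enough. We show that their maximal correlation is small when they lie, up to a small error in operator norm, on complementary sets of coordinates. For (1), the two errors are norms of Hankel matrices.

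In the other direction, the past of $\{X_n\}$ determines each remote innovation $\varepsilon_j$ almost exactly. Suppose that a linear form in the future puts substantial weight on these innovations. It may be orthogonal to the linear past, but it is correlated with a suitable nonlinear function of the past, unless the innovations are Gaussian.

### 2.1. Notation and technical conditions

For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let
$$\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|,\qquad \rho(\mathcal A,\mathcal B)=\sup_{F\in L^2(\mathcal A),\,G\in L^2(\mathcal B)}|\mathrm{corr}(F,G)|.$$
Write $\alpha(n)$ and $\rho(n)$ for these coefficients between $\sigma(X_t,t\le0)$ and $\sigma(X_t,t\ge n)$. Let $\rho^*(n)$ be the supremum of $\rho(\sigma(X_t,t\in T_1),\sigma(X_t,t\in T_2))$ over sets $T_1,T_2$ at distance at least $n$. Then $4\alpha(n)\le\rho(n)\le\rho^*(n)$. Let $r(n)$ be the largest correlation between linear combinations of $\{X_t,t\le0\}$ and of $\{X_t,t\ge n\}$. By [15], $r(n)$ is the coefficient $\rho(n)$ of the Gaussian process with the same covariances.

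We identify a sequence $\{g_i\}$ with the function $g(z)=\sum g_iz^i$ on the unit circle $\mathbb T$. The spectral density of (1) is, up to a constant, $f=|a|^2$. If $\log f$ is integrable, let $h$ be the outer function with $|h|=|a|$ on $\mathbb T$ and $h(0)>0$. The unimodular function
$$u=a/h$$
is the *all-pass factor* of the filter. For a one-sided filter, $u$ is the inner factor of $a$, and the filter is *minimum phase* if $u$ is constant.

Let VMO be the space of functions of vanishing mean oscillation on $\mathbb T$, which contains the continuous functions. For non-integer $\gamma>0$, let $C^\gamma$ be the Hölder space on $\mathbb T$.

*Definition 1.* Let $\mathcal X$ be VMO or $C^\gamma$. The filter is *of class $\mathcal X$* if
$$f=|q|^2e^{\varphi}\quad\text{with }\varphi\in\mathcal X\text{ real and }q\text{ a polynomial whose zeros lie on }\mathbb T,\tag{2}$$
and, in addition, $u\in\mathcal X$.

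Condition (2) alone is the Gaussian criterion. An inner function belongs to VMO only if it is a finite Blaschke product [21]. Thus, for one-sided filters, the condition $u\in\mathcal X$ says that the inner factor of $a$ is a finite Blaschke product.

We say that $\varepsilon_0$ has *finite Fisher information* if it has an absolutely continuous density $p$ on $\mathbb R$ whose score $s=-p'/p$ satisfies $I=Es(\varepsilon_0)^2<\infty$. Expectations of functions of one real variable are taken at $\varepsilon_0$. We use two conditions.

**(C1)** The Fisher information is finite, $J=\{p>0\}$ is an interval, and there is a constant $C_P$ such that $\mathrm{var}\,g\le C_P\,Eg'^2$ for all $g\in H$. Here $H$ is the space of locally absolutely continuous functions $g$ on $J$ with $E(g^2+g'^2)<\infty$.

**(C2)** Condition (C1) holds, and there is a constant $C_S$ such that $E(sg)^2\le C_S\,E(g^2+g'^2)$ for all $g\in H$.

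Under (C1), we have $C_P\ge1$ and $I\ge1$, and $\varepsilon_0$ has an exponential moment [3]. Every log-concave law with finite Fisher information satisfies (C1) [2]. By Muckenhoupt's theorem [16], (C2) holds for a density with finite Fisher information and $J$ an interval if, for a median $m$,
$$\sup_{x\in J,\,x>m}\ \int_x^\infty(1+s^2)p\int_m^x\frac1p<\infty$$
and the same is true to the left of $m$. This covers the Laplace, logistic and Gumbel laws, finite Gaussian mixtures, gamma laws with shape greater than 2, and densities proportional to $e^{-|x|^b}$ with $b\ge1$.

### 2.2. Theorems

**Theorem 1.** *Let $\varepsilon_0$ be non-Gaussian. Assume either that the filter is one-sided and (C1) holds, or that (C2) holds. Then the following are equivalent:*

(a) *$\alpha(n)\to0$;*

(b) *$\rho(n)\to0$;*

(c) *the filter is of class VMO.*

*Moreover, (a) implies (c) for every non-Gaussian law with $E\varepsilon_0^4<\infty$.*

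**Theorem 2.** (i) *Under the assumptions of Theorem 1, the following are equivalent for each non-integer $\gamma>0$: $\alpha(n)=O(n^{-\gamma})$; $\rho(n)=O(n^{-\gamma})$; the filter is of class $C^\gamma$.*

(ii) *If (C1) holds and the filter is minimum phase, then for all $n\ge1$,*
$$r(n)^2\le\rho(n)^2\le\frac{C_PI\,r(n)^2}{1+(C_PI-1)\,r(n)^2},\qquad \alpha(n)\ge c\,r(n),\tag{3}$$
*where $c>0$ depends only on the law of $\varepsilon_0$. In particular, $\alpha(n)$, $\rho(n)$ and $r(n)$ have the same order.*

For Gaussian innovations $C_PI=1$, and (3) gives the identity $\rho(n)=r(n)$ of [15].

The next theorem shows that conditions like (C1) cannot be avoided. Let $\mathcal O$ be the set of one-sided filters for which $a$ is continuous on the closed disc and $\|a-1\|_\infty<1/2$, with the supremum metric. All these filters are minimum phase and of class VMO.

**Theorem 3.** *Suppose that $\varepsilon_0$ does not have finite Fisher information, or that $Ee^{\lambda|\varepsilon_0|}=\infty$ for all $\lambda>0$. Then the filters in $\mathcal O$ for which $\{X_n\}$ is strongly mixing form a set of first category.*

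**Corollary 1.** *Suppose that the law of $\varepsilon_0$ is log-concave, or that it has a positive, locally absolutely continuous density on $\mathbb R$ whose score has limits, finite or infinite, at $\pm\infty$. Then every one-sided filter of class VMO gives a strongly mixing process if and only if $\varepsilon_0$ has finite Fisher information and an exponential moment.*

Thus a continuous positive spectral density guarantees strong mixing of a minimum phase process with Laplace or logistic innovations. It does not do so with uniform, exponential or Student innovations.

We now state the basic inequality. For $x\in\ell^2(\mathbb Z)$, write $|x|$ for its norm and put $\varepsilon(x)=\sum x_j\varepsilon_j$. For a subspace $\mathcal M$, let $\sigma(\mathcal M)$ be the $\sigma$-field generated by $\{\varepsilon(x),x\in\mathcal M\}$. Let $\pi_S$ be the projection onto the coordinates in $S\subset\mathbb Z$.

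**Theorem 4.** *Let $\mathcal M,\mathcal N$ be subspaces of $\ell^2(\mathbb Z)$, let $S\subset\mathbb Z$, and put*
$$\delta_1=\|\pi_{S^c}|_{\mathcal M}\|,\qquad\delta_2=\|\pi_S|_{\mathcal N}\|,\qquad\rho=\rho(\sigma(\mathcal M),\sigma(\mathcal N)),$$
*where the norms are operator norms.*

(i) *If (C1) holds and $\delta_1=0$, then $\rho^2\le C_PI\delta_2^2/(1+(C_PI-1)\delta_2^2)\le C_PI\delta_2^2$.*

(ii) *If (C2) holds, then $\rho\le C(\delta_1+\delta_2)$, where $C$ depends only on $C_P$ and $C_S$.*

**Corollary 2.** *Assume (C2), and let $a$ be continuous and without zeros on $\mathbb T$. Then*
$$\rho^*(n)\le\frac{C}{\min|a|}\,\inf_q\|a-q\|_\infty\longrightarrow0,$$
*where $q$ ranges over real-coefficient trigonometric polynomials of degree less than $n/2$. Consequently, for every Borel function $K$ with $EK(X_0,\dots,X_d)^2<\infty$, the limit $\sigma^2=\lim N^{-1}\mathrm{var}\,Q_N$ exists and $N^{-1/2}Q_N\xrightarrow{d}N(0,\sigma^2)$.*

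**Remark 1.** The order of the index set plays no role in Theorem 4. The bound on $\rho^*(n)$ therefore holds, with the same proof, for linear random fields on $\mathbb Z^D$.

**Remark 2.** Two questions are left open. For laws with irregular tails or disconnected support, there is a gap between (C1) and the necessary conditions of Theorem 3. We also do not know whether (C1) suffices for two-sided filters.

**Remark 3.** Four examples illustrate the results on the scale $|a_i|=O(i^{-\beta})$ used in [7].

(i) If $\beta>1$, $a$ has no zeros on $\mathbb T$ and (C2) holds, then Corollary 2 gives $\rho^*(n)=O(n^{1-\beta})$. The same rate holds for zero crossings, lag products and every other sequence $K(X_n,\dots,X_{n+d})$.

(ii) Mixing is possible for every $\beta\in(1/2,1)$. Let $a_0=1$ and $a_i=\theta i^{-\beta}\cos(i\log i)$ for $i\ge1$. By a theorem of Hardy and Littlewood ([25], Section V.4), $a\in C^{\beta-1/2}$. For small $\theta>0$ the filter lies in $\mathcal O$, so (C1) gives $\rho(n)=O(n^{1/2-\beta})$, although $\sum|a_i|=\infty$.

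(iii) No value of $\beta$ guarantees mixing, even when the covariances are those of a finite moving average. Let $a(z)=(1-z)^k\exp\{-(1+z)/(1-z)\}$. If $k>2m$, then $a$ is $m$ times continuously differentiable on $\mathbb T$, so $a_i=O(i^{-m})$. Since $f=|1-z|^{2k}$, the Gaussian process is $k$-dependent. By Theorem 1, no non-Gaussian innovations with four moments make the process strongly mixing.

(iv) The long-memory filter $a(z)=(1-z)^{\beta-1}$, $1/2<\beta<1$, is not of class VMO. However, $r(1)<1$ by the Helson–Szegő theorem ([18], Chapter 8). Under (C1), (3) then gives $\rho(1)<1$: the correlation between arbitrary functions of the past and of the future stays bounded away from one.

## 3. Proofs

**Proof of Theorem 4.** It suffices to bound $\mathrm{corr}(F,G)$ when $F$ is a bounded $C^1$ function, with bounded gradient, of finitely many $\varepsilon(x)$ with $x\in\mathcal M$, and $G$ is a function of the same kind for $\mathcal N$. So we may take $\mathcal M$ and $\mathcal N$ finite-dimensional.

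Truncate the vectors of $\mathcal M$ and $\mathcal N$ to the coordinates in $[-N,N]$ and let $N\to\infty$. Then $\delta_1$, $\delta_2$ and the correlation converge to their original values, and the condition $\delta_1=0$ is preserved. Hence we may assume that there are finitely many innovations, and that $F$ and $G$ are centered functions of them with $\nabla F\in\mathcal M$ and $\nabla G\in\mathcal N$ everywhere.

We may also assume that $\delta_1,\delta_2<1$. Then $\mathcal M$ is a graph over a subspace of the coordinates in $S$, and $\mathcal N$ is a graph over a subspace of the coordinates in $S^c$. Hence there are constant matrices $A$ and $B$ with
$$\nabla_{S^c}F=A\nabla_SF,\qquad\nabla_SG=B\nabla_{S^c}G,\qquad\|A\|^2\le\frac{\delta_1^2}{1-\delta_1^2},\qquad\|B\|^2\le\frac{\delta_2^2}{1-\delta_2^2}.\tag{4}$$

(i) Let $\xi=(\varepsilon_j)_{j\in S}$ and $\bar G=E(G\mid\xi)$. By (4) and integration by parts,
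$$\nabla\bar G=B\,E\big[(G-\bar G)\,(s(\varepsilon_j))_{j\in S^c}\bigm|\xi\big].$$
The variables $s(\varepsilon_j)$ are centered and orthogonal, with variance $I$. Bessel's inequality gives $|\nabla\bar G|^2\le I\|B\|^2\,\mathrm{var}(G\mid\xi)$. The Poincaré inequality passes to product measures with the same constant, so
$$\mathrm{var}\,\bar G\le C_PI\|B\|^2(\mathrm{var}\,G-\mathrm{var}\,\bar G).$$
Since $F$ is a function of $\xi$, we have $\mathrm{corr}(F,G)^2\le\mathrm{var}\,\bar G/\mathrm{var}\,G$. The claim follows from (4).

(ii) We may assume that $\delta_1,\delta_2\le1/2$, so that $\|A\|\le2\delta_1$ and $\|B\|\le2\delta_2$. For $g\in H$, put $\partial^*g=sg-g'$. By (C2),
$$E(\partial^*g)^2\le C_1E(g^2+g'^2),\qquad C_1=2(C_S+1).\tag{5}$$
Moreover,
$$E[g_1'g_2]=E[g_1\partial^*g_2],\qquad g_1,g_2\in H.\tag{6}$$
Indeed, the derivative of $g_1g_2p$ is $(g_1'g_2-g_1\partial^*g_2)p$, which is integrable on $J$. So $g_1g_2p$ has a limit at each end of $J$. This limit is zero, because $sg_1g_2p$ is integrable while $s=-(\log p)'$ is not integrable near either end.

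Let $L_0$ be the nonnegative self-adjoint operator associated with the closed form $Eg'^2$ on $H$. Let $L_S$ and $L_{S^c}$ be the sums of the copies of $L_0$ acting on the coordinates in $S$ and in $S^c$, and let $L=L_S+L_{S^c}$. The operators $L_S$ and $L_{S^c}$ commute. By (C1), $L\ge1/C_P$ on the space $L^2_0$ of centered square-integrable functions. The spectral theorem therefore defines a self-adjoint contraction
$$T=L_{S^c}L^{-1}\quad\text{on }L_0^2,\qquad\text{with }1-T=L_SL^{-1}.$$
We show that $T$ is small on $F$ and that $1-T$ is small on $G$.

Let $\phi$ be a finite sum of products of functions of one coordinate, each factor lying in the domain of $L_0$. Such $\phi$ form a core for $L$, so the functions $L\phi$ are dense in $L_0^2$. Put $W=A^{\top}\nabla_{S^c}\phi$, a vector indexed by $S$. By (4) and (6),
$$E[F\,L_{S^c}\phi]=E\langle\nabla_{S^c}F,\nabla_{S^c}\phi\rangle=E\langle\nabla_SF,W\rangle=E\Big[F\sum_{i\in S}\partial_i^*W_i\Big].\tag{7}$$
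For distinct $i,k\in S$, applying (6) in both variables gives $E[\partial_i^*W_i\,\partial_k^*W_k]=E[\partial_kW_i\,\partial_iW_k]$. With (5), this yields
$$E\Big(\sum_{i\in S}\partial_i^*W_i\Big)^2\le C_1\Big(E|W|^2+\sum_{k\in S}E|\partial_kW|^2\Big)\le C_1\|A\|^2\Big(E|\nabla_{S^c}\phi|^2+\sum_{k\in S,\,l\in S^c}E(\partial_k\partial_l\phi)^2\Big).$$
The first term in the last bracket is at most $E[\phi L\phi]\le C_P\|L\phi\|_2^2$. The second involves only mixed derivatives and equals $E[L_S\phi\,L_{S^c}\phi]$, which is at most $\|L\phi\|_2^2/2$.

Since $L_{S^c}\phi=TL\phi$, (7) now gives $\|TF\|_2\le C_2\|A\|\,\|F\|_2$, where $C_2^2=C_1(C_P+1/2)$. Exchanging the roles of $S$ and $S^c$ gives $\|(1-T)G\|_2\le C_2\|B\|\,\|G\|_2$. Therefore
$$|E[FG]|\le|E[(TF)G]|+|E[F\,(1-T)G]|\le2C_2(\delta_1+\delta_2)\|F\|_2\|G\|_2.\qquad\square$$

We next express $\delta_1$ and $\delta_2$ for the past and the future of (1). Suppose that $\log f$ is integrable. Besides $u=a/h$, consider the unimodular functions
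$$v=\bar a/h,\qquad w=uv=\bar h/h.$$
All three have real Fourier coefficients. For bounded $g$ and $n\in\mathbb Z$, let $\tau_n(g)$ be the operator norm of the Hankel matrix $(g_{-n-i-j})_{i,j\ge0}$. It is nonincreasing in $n$ and at most $\|g\|_\infty$. Put
$$\tau(n)=\tau_n(u)+\tau_n(v).$$
Lemma 4.1 states that the filter is of class VMO if and only if $\tau(n)\to0$, and of class $C^\gamma$ if and only if $\tau(n)=O(n^{-\gamma})$.

Define the orthonormal sequences $U_t=\sum_iu_i\varepsilon_{t-i}$ and $V_t=\sum_iv_i\varepsilon_{t+i}$. Under the isometry $\varepsilon_j\mapsto z^{-j}$, the variables $X_t$, $U_t$ and $V_t$ become $z^{-t}a$, $z^{-t}u$ and $z^{-t}\bar v$, and we have $a=uh=\bar v\bar h$. Since $h$ is outer, Beurling's theorem shows that $\{X_t,t\le n\}$ and $\{U_t,t\le n\}$ have the same closed span. So do $\{X_t,t\ge n\}$ and $\{V_t,t\ge n\}$.

Let $\mathcal M$ and $\mathcal N_n$ be the spaces of coefficient vectors of the closed spans of $\{X_t,t\le0\}$ and $\{X_t,t\ge n\}$. Reading off matrices in the bases $U_t$ and $V_t$, we obtain
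$$\|\pi_{[m,\infty)}|_{\mathcal M}\|=\tau_m(u),\qquad\|\pi_{(-\infty,l]}|_{\mathcal N_n}\|=\tau_{n-l}(v),\qquad r(n)=\tau_n(w).\tag{8}$$
Reversing time replaces $a$ by $\bar a$. This exchanges $u$ and $v$ and leaves the mixing coefficients unchanged.

**Proof of Theorem 1.** To prove that (c) implies (b), apply Theorem 4 to $\mathcal M$ and $\mathcal N_n$ with $S=(-\infty,\lceil n/2\rceil-1]$. For a one-sided filter, $\delta_1=0$ and part (i) applies; under (C2), part (ii) applies. In both cases, (8) gives
$$\rho(n)\le C\,\tau(\lceil n/2\rceil).\tag{9}$$
Hence (c) implies (b), by Lemma 4.1. This step does not require the innovations to be non-Gaussian. Clearly (b) implies (a).

Now assume (a), and assume only that $\varepsilon_0$ is non-Gaussian with a finite fourth moment. If $\log f$ were not integrable, then by the Szegő–Kolmogorov theorem $X_0$ would be measurable with respect to $\sigma(X_t,t\le-n)$ for every $n$. This contradicts (a), so $u$ and $v$ are defined.

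Fix $M\ge1$ and take $Z_j$, $b_i$, $\kappa\neq0$ and $\eta_M$ from Lemma 4.2. For a unit vector $y\in\mathcal N_n$, let $x=\pi_{(-\infty,-M]}y$ and $R=\sum_jx_jZ_j$. Then $R$ is measurable with respect to $\sigma(X_t,t\le0)$, and
$$E[R\,\varepsilon(y)]=\kappa|x|^2+\sum_ib_i\sum_jx_jy_{j-i}.$$
By (8), the inner sum is at most $|x|\,\tau_{n+M+i}(v)$ in absolute value. Let $\Delta(n)$ be the supremum of $|E[R\,\varepsilon(y)]|/|x|$ over such $y$ with $x\ne0$, and put $\Delta(n)=0$ if there is none. Dividing by $|x|$ and taking the supremum over $y$, we get, with $k=n+M$,
$$|\kappa|\,\tau_k(v)\le\Delta(n)+\sum_i|b_i|\,\tau_{k+i}(v).\tag{10}$$

We have $\|R\|_2\le C|x|$ by Lemma 4.2, and $E\varepsilon(y)^4\le3+E\varepsilon_0^4$. Davydov's covariance inequality thus gives $\Delta(n)\le C\alpha(n)^{1/4}\to0$. It follows from (10) that $|\kappa|\lim_k\tau_k(v)\le\eta_M$. Letting $M\to\infty$ shows that $\tau_k(v)\to0$. By time reversal, $\tau_k(u)\to0$ as well, and (c) follows from Lemma 4.1. $\square$

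**Proof of Theorem 2.** We use the following bound. Let $F$ and $G$ be measurable with respect to $\sigma(X_t,t\le0)$ and $\sigma(X_t,t\ge n)$, with $\|F\|_4,\|G\|_4\le C_0$. Then, for every $\ell>0$,
$$|\mathrm{cov}(F,G)|\le4\ell^2\alpha(n)+2C_0^3\,\rho(n)/\ell.\tag{11}$$
To see this, truncate $F$ and $G$ at level $\ell$. Use $\alpha(n)$ for the two bounded parts, and use $\rho(n)$ for the terms containing a remainder, whose $L^2$ norm is at most $C_0^2/\ell$.

(i) By (9) and Lemma 4.1, a filter of class $C^\gamma$ has $4\alpha(n)\le\rho(n)=O(n^{-\gamma})$. Conversely, suppose that $\alpha(n)=O(n^{-\gamma})$. Then $\tau(n)\to0$ by Theorem 1 and Lemma 4.1.

Let $\lambda=|\kappa|/(12\cdot3^\gamma)$. Fix $M$ so large that $\eta_M\le\lambda$, both for the process and for its time reversal. Write $k=n+M$ and $k'=\lceil k/3\rceil$. We estimate the right-hand side of (10) for large $k$.

By Lemma 4.2, $\|R\|_4\le C|x|$. Hence (11) and (9), with $\ell$ large and fixed, give
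$$\Delta(n)\le4\ell^2\alpha(n)+\lambda\,\tau(k').$$
The terms with $i\ge-k/2$ in (10) contribute at most $\lambda\tau(k')$. For the others, we use $|b_i|\le Cc_i^2$, where the $c_i$ are defined in Lemma 4.2. Each $c_i$ is a combination of $u_{i-M},\dots,u_{i+M}$ with coefficients bounded by one, and $\sum_{i\le-m}u_i^2\le\tau_m(u)^2$. So, for large $k$,
$$\sum_{i<-k/2}|b_i|\le C(2M+1)^2\,\tau_{k'}(u)^2\le\lambda\,\tau(k'),$$
because $\tau(k')\to0$.

Adding the corresponding bound for the reversed process, we obtain for large $k$
$$|\kappa|\,\tau(k)\le8\ell^2\alpha(k-M)+6\lambda\,\tau(k').$$
Since $k\le3k'$, the quantity $m_N=\max_{1\le k\le N}k^\gamma\tau(k)$ satisfies $m_N\le C+m_N/2$, with $C$ independent of $N$. Thus $\tau(k)=O(k^{-\gamma})$, and the filter is of class $C^\gamma$.

(ii) Here $u=\pm1$ and $v=\pm w$. For $S=(-\infty,0]$, (8) gives $\delta_1=0$ and $\delta_2=r(n)$. The upper bound for $\rho(n)$ is therefore Theorem 4(i), and the lower bound is trivial. Applying (11) to normalized linear forms gives $r(n)\le4\ell^2\alpha(n)+Cr(n)/\ell$. Take $\ell=2C$. $\square$

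**Proof of Theorem 3.** Write $\alpha_a(n)$ to show the dependence on the filter. This coefficient is the supremum of $|\mathrm{cov}(F,G)|$ over continuous $[0,1]$-valued functions $F$ and $G$ of finitely many past and future coordinates. Hence it is lower semicontinuous in $a$, and the sets
$$\mathcal O_n=\{a\in\mathcal O:\alpha_a(n)>1/30\}$$
are open. Since $\mathcal O$ is an open ball in a Banach space, it suffices by Baire's theorem to show that each $\mathcal O_n$ is dense.

The filters of the form $1/q$, with $q$ a polynomial, are dense in $\mathcal O$. Fix one of them, and let $a=(1+g)/q$. Applying the finite filter $q$ to $\{X_t\}$ produces the process with filter $1+g$. Consequently $\alpha_a(n)\ge\alpha_{1+g}(n+\deg q)$. By Lemma 4.3, the right-hand side exceeds $1/30$ for suitable $g$ of arbitrarily small norm. So $1/q$ lies in the closure of $\mathcal O_n$. $\square$

**Proof of Corollary 1.** Necessity follows from Theorem 3. For sufficiency, it is enough by (9) and Lemma 4.1 to check (C1). For log-concave laws this is [2]. In the other case, the exponential moment forces the limit of $s$ to be positive at $+\infty$ and negative at $-\infty$. Then $\int_x^\infty p\le Cp(x)$ and $\int_0^x1/p\le C/p(x)$ for large $x$, and similarly on the left. The Poincaré inequality follows from Muckenhoupt's criterion [16]. $\square$

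**Proof of Corollary 2.** Let $T_1,T_2$ be at distance at least $n$, and let $S=\{j:\mathrm{dist}(j,T_1)<n/2\}$. Let $x$ be the coefficient vector of a finite sum $\sum_{t\in T_1}\lambda_tX_t$. Then $|x|\ge|\lambda|\min|a|$. If $a$ is replaced by a trigonometric polynomial $q$ of degree less than $n/2$, the resulting vector is supported in $S$. Hence $\delta_1\le\|a-q\|_\infty/\min|a|$. The same bound holds for $\delta_2$, and Theorem 4(ii) gives the first claim.

The sequence $K(X_n,\dots,X_{n+d})$ is then $\rho^*$-mixing. The second claim follows from Bradley's theorem [4]: for a centered, square-integrable, strictly stationary sequence with $\rho^*(n)\to0$, the variance of the normalized partial sums converges, and these sums are asymptotically normal when the limit is positive. When the limit is zero, they tend to zero in $L^2$. $\square$

## 4. Technical lemmas

The first lemma translates Definition 1 into a statement about Hankel matrices.

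**Lemma 4.1.** *The filter is of class VMO if and only if $\log f$ is integrable and $\tau(n)\to0$. It is of class $C^\gamma$ if and only if $\log f$ is integrable and $\tau(n)=O(n^{-\gamma})$.*

**Proof.** Condition (2) implies that $\log f$ is integrable, so we assume this throughout. Call a bounded function $g$ *good* if $\tau_n(g)\to0$ when $\mathcal X=\mathrm{VMO}$, and if $\tau_n(g)=O(n^{-\gamma})$ when $\mathcal X=C^\gamma$. We use two classical facts (see [18], Chapters 1, 6 and 8).

* A bounded function $g$ belongs to $\mathcal X$ if and only if both $g$ and $\bar g$ are good. For VMO this is due to Hartman and Sarason [21]. For $C^\gamma$ it follows from Nehari's theorem and the Jackson–Bernstein theorem.
* The function $w$ is good if and only if (2) holds. Since $r(n)=\tau_n(w)$, this is the Helson–Sarason theorem [10, 21] for VMO, and Ibragimov's theorem ([13], Chapter V) for $C^\gamma$.

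Note that $\tau_n(g)$ is the norm of the convolution with $g$, taken from $\ell^2[k,\infty)$ to $\ell^2(-\infty,k-n]$, for any $k$. Splitting the intermediate index in a product of two convolutions gives
$$\tau_{2n}(g_1g_2)\le\tau_n(g_1)+\tau_n(g_2)$$
for unimodular $g_1,g_2$. Thus products of good unimodular functions are good.

Under (2), $w$ is a constant multiple of $z^{-\deg q}e^{-i\tilde\varphi}$, where $\tilde\varphi$ is the conjugate function of $\varphi$. Conjugation preserves $\mathcal X$, so $w\in\mathcal X$, and $w$ and $\bar w$ are both good.

If the filter is of class $\mathcal X$, then $u$ and $v=w\bar u$ are good. Conversely, suppose that $u$ and $v$ are good. Then so is $w=uv$, and (2) holds. Hence $\bar w$ is good, so is $\bar u=v\bar w$, and $u\in\mathcal X$. $\square$

The next lemma constructs the nonlinear functions of the past that detect the phase. Let $\log f$ be integrable, and let $c$ be the product of $u$ and the Fejér mean of degree $M$ of $\bar u$. Then $\|c\|_\infty\le1$, and $c\to1$ in $L^2(\mathbb T)$ as $M\to\infty$.

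**Lemma 4.2.** *Let $\varepsilon_0$ be non-Gaussian with $E\varepsilon_0^4<\infty$. There are constants $\kappa\ne0$ and $C$, depending only on the law of $\varepsilon_0$, and for each $M$ centered variables $Z_j$, measurable with respect to $\sigma(X_t,t\le j+M)$, such that:*

(i) *$E[Z_j\varepsilon_{j-i}]=\kappa1_{\{i=0\}}+b_i$, where $|b_i|\le Cc_i^2$ for $i\ne0$, and $\eta_M=\sum_i|b_i|\to0$ as $M\to\infty$;*

(ii) *$\|\sum_jx_jZ_j\|_2\le C|x|$ for all $x\in\ell^2$;*

(iii) *under (C1), also $\|\sum_jx_jZ_j\|_4\le C|x|$.*

**Proof.** There is a function $\psi$, of the form $\cos tx$ or $\sin tx$, for which
$$\kappa=E[\varepsilon_0\psi(\varepsilon_0)]-E\psi'(\varepsilon_0)\ne0.$$
Otherwise the characteristic function $\chi$ of $\varepsilon_0$ would satisfy $\chi'(t)=-t\chi(t)$, and $\varepsilon_0$ would be Gaussian. Put
$$Y_j=\sum_ic_i\varepsilon_{j-i},\qquad\Psi(x)=\psi(x)-E\psi(Y_0)-x\,E\psi'(Y_0),\qquad Z_j=\Psi(Y_j).$$
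The variable $Y_j$ is a linear combination of $U_{j-M},\dots,U_{j+M}$, so $Z_j$ has the stated measurability. The derivatives $\Psi'$ and $\Psi''$ are bounded uniformly in $M$. A superscript $(l)$ will indicate that $\varepsilon_l$ has been replaced by zero.

(i) Taylor's formula gives
$$E[\psi(Y_0)\varepsilon_{-i}]=c_iE\psi'(Y_0^{(-i)})+O(c_i^2)=c_iE\psi'(Y_0)+O(c_i^2).$$
Hence $|b_i|\le Cc_i^2$ for $i\ne0$. As $M\to\infty$, we have $\sum_{i\neq0}c_i^2\to0$, $c_0\to1$ and $Y_0\to\varepsilon_0$ in $L^2$. So $b_0\to0$ and $\eta_M\to0$.

(ii) It suffices to treat finitely supported $x$. Let $R=\sum x_jZ_j$. Then
$$R-R^{(l)}=\varepsilon_l\sum_jx_jc_{j-l}\Psi'(Y_j^{(l)})+O\Big(\varepsilon_l^2\sum_j|x_j|c_{j-l}^2\Big).$$
In the first term, $\varepsilon_l$ is independent of the sum. Also $|\Psi'(Y_j^{(l)})-\Psi'(Y_j)|\le C|c_{j-l}\varepsilon_l|$. Therefore
$$\|R-R^{(l)}\|_2\le\Big\|\sum_jx_jc_{j-l}\Psi'(Y_j)\Big\|_2+C\sum_j|x_j|c_{j-l}^2.$$
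Convolution with $\{c_i\}$ is a contraction on $\ell^2$ because $\|c\|_\infty\le1$. Convolution with $\{c_i^2\}$ is a contraction because $\sum c_i^2\le1$. The Efron–Stein inequality now gives $ER^2\le\sum_l\|R-R^{(l)}\|_2^2\le C|x|^2$.

(iii) The partial derivatives of $R$ are $\sum_jx_jc_{j-l}\Psi'(Y_j)$, so $|\nabla R|\le C|x|$. The same bound holds for $R_N=E(R\mid\varepsilon_{-N},\dots,\varepsilon_N)$. The Poincaré inequality applied to $R_N^2$ gives
$$ER_N^4\le(ER_N^2)^2+C|x|^2ER_N^2\le C|x|^4.$$
Let $N\to\infty$ and use Fatou's lemma. $\square$

The last lemma provides the perturbations used for Theorem 3. We recall that a centered Gaussian pair with correlation $r$ has $\arcsin(r)/(2\pi)$ as the covariance of its two indicators of positivity. This exceeds $1/25$ when $r\ge1/4$.

**Lemma 4.3.** *Under either assumption of Theorem 3, for every $\theta\in(0,1/2)$ and $n\ge1$ there is a one-sided filter $g$, continuous on the closed disc, with $\|g\|_\infty\le\theta$ and $\alpha_{1+g}(n)>1/30$.*

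**Proof.** *Case 1: the Fisher information is not finite.* By Huber ([12], Theorem 4.2), the ratio $(E\psi')^2/E\psi^2$ is then unbounded over compactly supported $C^1$ functions. So for every $\lambda>0$ there is a $\psi$ with bounded, uniformly continuous derivative such that
$$E\psi=0,\qquad E\psi'=1,\qquad E\psi^2\le\lambda^2.$$
Take $g=\theta k^{-1}(z+\dots+z^k)$. The process with filter $1+g$ is
$$X_t=\varepsilon_t+\theta k^{-1/2}\zeta_t,\qquad\zeta_t=k^{-1/2}(\varepsilon_{t-1}+\dots+\varepsilon_{t-k}).$$
Let $t$ run over $k$ consecutive integers. As $k\to\infty$, Taylor's formula gives
$$\frac1{\theta\sqrt k}\sum_t\psi(X_t)=\frac1k\sum_t\zeta_t+\frac1{\theta\sqrt k}\sum_t\psi(\varepsilon_t)+\frac1k\sum_t(\psi'(\varepsilon_t)-1)\zeta_t+o(1),\tag{12}$$
with the remainder tending to zero in $L^1$. The second term on the right has $L^2$ norm at most $\lambda/\theta$. The third is a sum of martingale differences and has variance $O(1/k)$.

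Apply (12) to the windows $[-k+1,0]$ and $[n,n+k-1]$. Since $E\zeta_t\zeta_{t'}=(1-|t-t'|/k)_+$, Lindeberg's theorem shows that the two leading terms converge jointly to a centered Gaussian pair. Its variances are $2/3$ and its covariance is $1/6$, so its correlation is $1/4$. Choose first $\lambda$ small and then $k$ large. The events that the left-hand sides of (12) are positive then have covariance greater than $1/30$.

*Case 2: there is no exponential moment.* Let $\bar F(x)=P(\varepsilon_0\ge x)$. By symmetry, we may assume that $e^{\lambda x}\bar F(x)$ is unbounded for every $\lambda>0$. Let $\xi$ be standard normal and independent of $\varepsilon_0$, and fix $\lambda$ with $Ee^{\lambda|\xi|/\theta}\le2$.

The function $e^{\lambda x}\bar F(x)$ is upper semicontinuous and vanishes at $-\infty$. Maximizing it over $(-\infty,x']$ for large $x'$, we find $x$ such that $0<\bar F(x)\le1/100$ and
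$$\bar F(y)\le e^{\lambda(x-y)}\bar F(x)\qquad\text{for all }y\le x.$$
For $A=\{\varepsilon_0\ge x\}$ and $B=\{\theta\varepsilon_0+\xi\ge\theta x\}$, we have
$$P(A\cap B)\ge P(A)/2,\qquad P(B)=E\bar F(x-\xi/\theta)\le2P(A).$$
Hence the indicators of $A$ and $B$ have correlation greater than $1/3$.

We now realize this pair inside a linear process. Let
$$e(z)=z\Big(\frac{z-1/2}{1-z/2}\Big)^k=\sum_{t\ge1}e_tz^t.$$
Since $|e|=1$ on $\mathbb T$, we have $\sum_te_te_{t+j}=1_{\{j=0\}}$. The argument of the Möbius factor has nonzero second derivative except at two points of $\mathbb T$. By van der Corput's lemma, $\max_t|e_t|\to0$ as $k\to\infty$.

Let $\{X_t\}$ be the process with filter $1+\theta e$. This filter is minimum phase, so $A\in\sigma(X_t,t\le0)$. Moreover,
$$\sum_{t\ge1}e_tX_t=\theta\varepsilon_0+\sum_{t\ge1}e_t\varepsilon_t.$$
The last sum is independent of $\varepsilon_0$ and converges in law to $\xi$. So for a large fixed $k$ there is an event $B'\in\sigma(X_t,t\ge1)$ whose indicator has correlation greater than $1/3$ with that of $A$.

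Finally, take $g(z)=\theta e(z^m)$. The process with filter $1+g$ splits, along the residue classes modulo $m$, into independent copies of the preceding process. For each $t$ with $n\le t\le m$, the class of $t$ provides a copy of $A$ determined by the times $t-m,t-2m,\dots$, and a copy of $B'$ determined by the times $t,t+m,\dots$. The former times are at most $0$ and the latter are at least $n$. These $m-n+1$ pairs of events are i.i.d.

Count the copies of $A$ and the copies of $B'$ that occur. By the bivariate central limit theorem, the events that the two counts exceed their means have covariance greater than $1/30$ when $m$ is large. $\square$
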